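\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\bu}{{\bf u}}
\newcommand{\Lsub}{\Lambda_{\rm sub}}
\newcommand{\Lsup}{\Lambda_{\rm sup}}

\begin{document}
\title{A Short Proof of the Classification of Radially Symmetric Shock Flows with Nonzero Angular Velocity in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Xin and Yuan classified the steady radially symmetric Euler flows in an annulus which have nonzero angular velocity, a circular shock and a prescribed exit pressure. We give a short, self-contained proof of their theorem. When the radial velocity is divided by its critical value, the entropy relation separates into a function of the radius and a function of the new unknown, as it does in a divergent nozzle without swirl. The exit pressure is then a composition of monotone functions of the shock position, and all flow patterns are read off from the sign of one decreasing function. The argument also shows that two of the original subcases never occur, and it applies to inward flows.
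\end{abstract}

\section{Introduction}

We consider a polytropic gas in steady motion in the annulus $\Omega=\{x\in\mathbb R^2: r_0<r=|x|<r_1\}$. Its velocity $\bu$, density $\rho>0$ and pressure $p>0$ obey the Euler system
\begin{equation}\label{euler}
\operatorname{div}(\rho\bu)=0,\qquad
\operatorname{div}(\rho\bu\otimes\bu)+\nabla p=0,\qquad
\operatorname{div}(\rho B\bu)=0.
\end{equation}
Here $p=A\rho^\ga$, where $\ga>1$ and $A$ is an increasing function of the entropy. The sound speed $c$ and the Bernoulli function $B$ are given by
\[
c^2=\frac{\ga p}{\rho},\qquad B=\frac12|\bu|^2+\frac{c^2}{\ga-1}.
\]
A state is supersonic, sonic or subsonic according as $|\bu|^2-c^2$ is positive, zero or negative. If $\bu=U_1(r){\bf e}_r+U_2(r){\bf e}_\theta$ in polar coordinates and $\rho,A$ depend only on $r$, then \eqref{euler} becomes
\begin{equation}\label{radial}
(r\rho U_1)'=0,\quad
U_1U_1'+\frac{p'}{\rho}-\frac{U_2^2}{r}=0,\quad
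U_1(rU_2)'=0,\quad
U_1A'=0.
\end{equation}
Solutions on an interval are taken to be $C^1$ in its interior and continuous up to its end points. Two solutions are joined by a shock at $r=r_b$ if they satisfy there the Rankine--Hugoniot and entropy conditions
\begin{equation}\label{RH}
[\rho U_1]=[\rho U_1U_2]=[B]=0,\qquad [\rho U_1^2+p]=0,\qquad [p]>0,
\end{equation}
where $[v]=v^+-v^-$ is the downstream value minus the upstream value.

Smooth solutions of \eqref{radial} are the spiral flows described by Courant and Friedrichs \cite[Section 104]{CF}. For $U_2=0$, it is known from \cite[Section 147]{CF} and \cite{XY} that a suitable exit pressure determines a unique supersonic-subsonic shock. The structural stability of such shocks is studied in \cite{LXY,WX}. For $U_2\ne0$, Weng, Xin and Yuan \cite{WXY} discovered that the state behind the shock can also be sonic or supersonic, and they classified the resulting patterns by the boundary data. Later work treats the stability of smooth transonic spiral flows \cite{WXY2}, the isothermal gas \cite{Z} and time-periodic perturbations of subsonic spiral flows \cite{YZ}.

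Our aim is to simplify the proof of the classification theorem \cite[Theorem 3.1]{WXY}. The original proof is the only one we know. It controls the smooth pieces through differential equations for the Mach numbers. It then differentiates the downstream state with respect to $r_b$ and obtains the sign of the result from three inequalities. Finally, it finds the type of the shock by a case analysis of a quadratic whose coefficients depend on $r_b$.

We replace these computations by a change of unknown. Let $\sqrt{K(r)}$ be the value of $|U_1|$ at which $|U_1|=c$, and put $\la=|U_1|/\sqrt{K(r)}$. Then smooth flows and shocks are described by
\[
\sigma(r)q(\la)=A\qquad\text{and}\qquad \la^+\la^-=1
\]
respectively, where $\sigma$ is increasing and $q$ depends only on $\ga$. The angular velocity enters these equations only through $\sigma$, so it needs no separate estimate. Moreover, $(|\bu|^2-c^2)/K$ decreases along every decreasing curve in the $(r,\la)$-plane. The downstream flow is such a curve, and so is the locus of the states just behind all possible shocks. This gives the classification.

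The tools come from classical one-dimensional gas dynamics \cite{Ab,An,CF}. These are the reduced speed $\la$ with its mass and momentum flux functions, Prandtl's relation, the growth of the entropy jump with the upstream speed, and the use of that jump to locate a shock in a nozzle. That swirl acts like a narrowing of the passage is also familiar in engineering \cite{Ma}. The first integrals, the function $K$, the relation $U_1^+U_1^-=K$ and the plan of reaching the exit pressure through the downstream entropy are all in \cite{WXY}. What we add is the use of the separated form in the presence of swirl, and the monotonicity argument for the flow patterns. No result from these references is assumed below.

Section \ref{smooth} derives the separated form and describes the smooth flows. Section \ref{shock} states and proves the classification theorem and then treats inward flows.

\section{Smooth radially symmetric flows in separated form}\label{smooth}

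Consider a solution of \eqref{radial} with $U_1\neq0$ at one point. By the first equation $U_1$ never vanishes. The last two equations then say that $rU_2$ and $A$ are constant, and the second becomes $B'=0$. Hence \eqref{radial} is equivalent to the constancy of $A$ together with
\begin{equation}\label{integrals}
r\rho U_1=\ka_1\neq0,\qquad rU_2=\ka_2,\qquad B=B_0.
\end{equation}
Fix the constants $\ka_1,\ka_2,B_0$ and set
\[
\mu=\frac{\ga-1}{\ga+1},\qquad
K(r)=\mu\Big(2B_0-\frac{\ka_2^2}{r^2}\Big),\qquad
\la=\frac{|U_1|}{\sqrt{K(r)}}.
\]
Bernoulli's law reads $U_1^2+\frac{2}{\ga-1}c^2=K/\mu$. It forces $K>0$, that is, $r>\tilde r:=|\ka_2|/\sqrt{2B_0}$. For such $r$, the states satisfying \eqref{integrals} correspond one-to-one to the values $\la\in(0,\mu^{-1/2})$, through
\[
|U_1|=\la\sqrt K,\qquad
\rho=\frac{|\ka_1|}{r\la\sqrt K},\qquad
c^2=\frac{\ga+1}{2}K(1-\mu\la^2).
\]
Put $m(r)=\frac{(\ga+1)|\ka_1|}{2\ga r}\sqrt{K(r)}$. Substitution into $p=\rho c^2/\ga$ and $A=p\rho^{-\ga}$ gives
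\begin{gather}
p=m(r)\Big(\frac1\la-\mu\la\Big),\qquad
\rho U_1^2+p=m(r)\Big(\frac1\la+\la\Big),\label{pressure}\\
A=\sigma(r)q(\la),\label{separated}
\end{gather}
where
\[
\sigma(r)=\frac{\ga+1}{2\ga}\Big(\frac{r}{|\ka_1|}\Big)^{\ga-1}K(r)^{\frac{\ga+1}{2}},\qquad
q(\la)=\la^{\ga-1}(1-\mu\la^2).
\]
In the same way,
\begin{gather}
U_1^2-c^2=\frac{\ga+1}{2}K(\la^2-1),\label{radialsonic}\\
\frac{|\bu|^2-c^2}{K}=D(r,\la):=\frac{\ka_2^2}{r^2K(r)}+\frac{\ga+1}{2}(\la^2-1).\label{D}
\end{gather}

From now on, ``increasing'' and ``decreasing'' are meant strictly. Since $K$ is positive and nondecreasing, $\sigma$ increases from $0$ to $\infty$ on $(\tilde r,\infty)$, and
\begin{equation}\label{mono}
D(r,\la(r))\ \text{ is decreasing in $r$ whenever $\la(r)$ is decreasing.}
\end{equation}

\begin{lemma}\label{branches}
For $A>0$, define $r^\sharp(A)$ by $\sigma(r^\sharp(A))q(1)=A$.
\begin{enumerate}[(1)]
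\item Equation \eqref{separated} has no root $\la$ if $r<r^\sharp(A)$, and only the root $1$ if $r=r^\sharp(A)$. If $r>r^\sharp(A)$, it has exactly two roots $\Lsub(r,A)<1<\Lsup(r,A)$, and they are smooth in $(r,A)$.
\item $\Lsup$ increases from $1$ to $\mu^{-1/2}$ as $r$ runs over $(r^\sharp(A),\infty)$, while $\Lsub$ is decreasing in $r$ and increasing in $A$.
\item A state with $\la>1$ (resp.\ $\la<1$) at some radius extends uniquely to a solution of \eqref{radial} on $(r^\sharp(A),\infty)$, namely $\la=\Lsup(r,A)$ (resp.\ $\la=\Lsub(r,A)$).
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q$ vanishes at $0$ and at $\mu^{-1/2}$, and $q'(\la)=(\ga-1)\la^{\ga-2}(1-\la^2)$. So $q$ is an increasing diffeomorphism from $(0,1)$ onto $(0,q(1))$ and a decreasing one from $(1,\mu^{-1/2})$ onto $(0,q(1))$. Applying the two inverses to $A/\sigma(r)$ gives (1) and (2). A continuous root can change branch only where it equals $1$, which gives (3).
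\end{proof}

\section{Transonic flows with a shock in an annulus}\label{shock}

We now prescribe the state on the inner circle and the pressure on the outer one, as in Problem III of \cite{WXY}.

\medskip
{\bf Problem I.} Find $r_b\in(r_0,r_1)$ and solutions $(U_1^\pm,U_2^\pm,\rho^\pm,A^\pm)$ of \eqref{radial} in $\Omega^-=\{r_0<r<r_b\}$ and $\Omega^+=\{r_b<r<r_1\}$ such that \eqref{RH} holds at $r_b$ and
\begin{align}
&(U_1^-,U_2^-,\rho^-,A^-)(r_0)=(U_{10},U_{20},\rho_0,A_0),\label{entrance}\\
&p^+(r_1)=p_{ex}.\label{exit}
\end{align}

Assume that
\begin{equation}\label{hyp}
U_{10}>c_0:=(\ga A_0\rho_0^{\ga-1})^{1/2},\qquad U_{20}\ne0,
\end{equation}
and let $\ka_1,\ka_2,B_0$ be the constants \eqref{integrals} of the state \eqref{entrance}. By \eqref{radialsonic} and Lemma \ref{branches}, we have $r_0>r^\sharp:=r^\sharp(A_0)$, and the upstream flow must be
\[
\la^-(r)=\Lsup(r,A_0),\qquad r>r^\sharp.
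\]
Write $M_1^-=|U_1^-|/c^-$ for its radial Mach number. The classification is expressed through the following quantities from \cite{WXY}:
\begin{gather*}
f_1(r)=\Big(1-\frac{\ka_2^2}{r^2K(r)}\Big)(M_1^-(r))^2,\qquad
\rho^\sharp=\frac{\ga(\ga+1)p_{ex}}{2(\ga-1)B_0},\\
f_2(\rho)=\frac{\ga p_{ex}}{\ga-1}\rho-\Big(B_0-\frac{\ka_2^2}{2r_1^2}\Big)\rho^2+\frac{\ka_1^2}{2r_1^2}.
\end{gather*}
We shall see that $f_1(r)=1$ has exactly one root $r_*'$ in $(r^\sharp,\infty)$. Five flow patterns have to be distinguished.
\begin{enumerate}[(a)]
\item The shock is supersonic-supersonic, and the downstream flow is supersonic on $[r_b,r_1]$.
\item The shock is supersonic-supersonic, and the downstream flow passes smoothly from supersonic to subsonic through exactly one sonic circle in $\Omega^+$.
\item The shock is supersonic-supersonic, and the downstream flow is supersonic on $[r_b,r_1)$ and sonic at $r_1$.
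\item The shock is supersonic-subsonic, and the downstream flow is subsonic on $[r_b,r_1]$, hence uniformly subsonic in $\Omega^+$.
\item The shock is supersonic-sonic, and the downstream flow is subsonic on $(r_b,r_1]$.
\end{enumerate}

\begin{theorem}[Weng, Xin and Yuan]\label{main}
Under \eqref{hyp}, there are constants $0<p_1<p_0$ such that Problem I is solvable if and only if $p_{ex}\in(p_1,p_0)$. The solution is unique and piecewise smooth, with $U_1^->c^-$ in $\Omega^-$ and $U_1^+<c^+$ in $\Omega^+$. Moreover:
\begin{enumerate}[(A)]
\item $r_b$ is a continuous decreasing function of $p_{ex}$, with $r_b\to r_1$ as $p_{ex}\to p_1$ and $r_b\to r_0$ as $p_{ex}\to p_0$.
\item The data select the pattern as follows.
\begin{enumerate}[1.]
\item If $r_1\le r_*'$, the pattern is {\rm(a)}, {\rm(b)} or {\rm(c)} according as $f_2(\rho^\sharp)$ is positive, negative or zero.
\item If $r_0<r_*'<r_1$, there is a threshold $p_*'\in(p_1,p_0)$. For $p_{ex}\in(p_*',p_0)$ the pattern is {\rm(a)}, {\rm(b)} or {\rm(c)} by the rule of case 1. For $p_{ex}\in(p_1,p_*')$ it is {\rm(d)}, and for $p_{ex}=p_*'$ it is {\rm(e)}.
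\item If $r_0\ge r_*'$, the pattern is {\rm(d)}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
{\it Patterns {\rm(a)--(c)} in case 1 are Subcases 1.1--1.3 of \cite[Theorem 3.1]{WXY}, and patterns {\rm(a)--(e)} in case 2 are Subcases 2.1--2.5. There $r_*'$ is defined as the root of $f_1=1$ beyond $r_*=\big(\ga\ka_2^2/((\ga-1)B_0)\big)^{1/2}$. This is the same radius, because the first factor of $f_1$ is positive exactly for $r>r_*$.}
\end{remark}

\subsection{Proof of Theorem \ref{main}}

{\bf Step 1. The flow with a given shock position.} Place the shock at $r_b=s$. Since $\rho U_1\ne0$, the first three conditions in \eqref{RH} say that $\ka_1,\ka_2,B_0$ do not jump. The functions $K,m,\sigma,D$ are therefore the same on both sides. By \eqref{pressure}, the other two conditions become $[\la+1/\la]=0$ and $[\la]<0$. As $\la^-(s)>1$, they hold if and only if
\[
\la^+(s)=1/\la^-(s).
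\]
By \eqref{separated}, the constant value of $A$ behind the shock is
\begin{equation}\label{entropy}
A_s=A_0\,T(\la^-(s)),\qquad T(\la):=\frac{q(1/\la)}{q(\la)}.
\end{equation}
Since $\la^+(s)<1$, Lemma \ref{branches} gives a unique downstream flow $\la^+(r)=\Lsub(r,A_s)$, which is smooth for all $r\geq s$. Thus each $s$ yields exactly one flow satisfying \eqref{radial}, \eqref{RH} and \eqref{entrance}. It has $U_1^->c^-$ and $U_1^+<c^+$ by \eqref{radialsonic}, and its exit pressure is
\[
P(s)=m(r_1)\Big(\frac1{\la_e(s)}-\mu\la_e(s)\Big),\qquad \la_e(s):=\Lsub(r_1,A_s).
\]
These formulas define a positive continuous function $P$ on $[r_0,r_1]$, and Problem I reduces to the equation $P(r_b)=p_{ex}$.

\medskip
{\bf Step 2. The shock position.} We have $\la q'(\la)/q(\la)=(\ga-1)(1-\la^2)/(1-\mu\la^2)$. Using this at $\la$ and at $1/\la$, we get for $1<\la<\mu^{-1/2}$
\[
\frac{\la T'(\la)}{T(\la)}=(\ga-1)(\la^2-1)\Big(\frac1{1-\mu\la^2}-\frac1{\la^2-\mu}\Big)>0,
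\]
because $0<1-\mu\la^2<1-\mu<\la^2-\mu$. Now let $s$ increase. Then $\la^-(s)$ increases by Lemma \ref{branches}, so $A_s$ increases by \eqref{entropy}, so $\la_e(s)$ increases by Lemma \ref{branches}, and so $P(s)$ decreases. Hence $P$ is a decreasing homeomorphism of $[r_0,r_1]$ onto $[p_1,p_0]$, where $p_1=P(r_1)$ and $p_0=P(r_0)$. This proves the solvability criterion, uniqueness and (A).

\medskip
{\bf Step 3. The flow pattern.} By \eqref{D}, the type of the downstream flow is given by the sign of
\[
D^+(r):=D(r,\la^+(r)),
\]
which is decreasing by \eqref{mono}. So it is enough to find the signs of $D^+(r_b)$ and $D^+(r_1)$.

At the shock, $D^+(r_b)=d(r_b)$, where $d(s):=D(s,1/\la^-(s))$. By \eqref{mono} again, $d$ is decreasing on $(r^\sharp,\infty)$. Its limit at $r^\sharp$ is $D(r^\sharp,1)>0$, and its limit at infinity is $\frac{\ga+1}2(\mu-1)=-1$. So $d$ has exactly one zero. Dividing \eqref{radialsonic} by $U_1^2=K\la^2$ gives $\frac{\ga+1}2\big((\la^-)^{-2}-1\big)=(M_1^-)^{-2}-1$, whence
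\[
d(s)=\frac{\ka_2^2}{s^2K(s)}+\frac1{(M_1^-(s))^2}-1=\frac{1-f_1(s)}{(M_1^-(s))^2}.
\]
Thus $f_1=1$ has a unique root $r_*'$, and $D^+(r_b)$ has the sign of $r_*'-r_b$.

At the exit, put $\rho_e=\rho^+(r_1)$. Bernoulli's law can be written there in the two forms
\[
f_2(\rho_e)=0,\qquad
|\bu|^2-c^2=2B_0-\frac{c^2}{\mu}=2B_0\Big(1-\frac{\rho^\sharp}{\rho_e}\Big).
\]
Since $f_2(\rho)/\rho^2$ is decreasing for $\rho>0$, the first shows that $f_2(\rho^\sharp)$ has the sign of $\rho_e-\rho^\sharp$. By the second, this is also the sign of $D^+(r_1)$.

So $D^+$ decreases from a value with the sign of $r_*'-r_b$ to a value with the sign of $f_2(\rho^\sharp)$. If $r_b<r_*'$, this is pattern (a), (b) or (c) according as $f_2(\rho^\sharp)$ is positive, negative or zero. If $r_b>r_*'$ it is (d), and if $r_b=r_*'$ it is (e). In case 1 we always have $r_b<r_*'$, and in case 3 always $r_b>r_*'$. In case 2, put $p_*'=P(r_*')$. Then $r_*'-r_b$ has the sign of $p_{ex}-p_*'$ by Step 2. This proves (B). \qed

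\begin{remark}
{\it If $r_1\ge r_*'$, the exit is always subsonic. Indeed, Step 2 gives $\la_e(r_b)<\la_e(r_1)=1/\la^-(r_1)$, and so $D^+(r_1)<d(r_1)\le0$. Hence Subcases 2.1 and 2.3 of \cite[Theorem 3.1]{WXY} are empty: in case 2, every $p_{ex}\in(p_*',p_0)$ produces pattern {\rm(b)}.}
\end{remark}

\subsection{Shock flows entering through the outer circle}

The formulas of Section \ref{smooth} do not depend on the sign of $\ka_1$, so the same argument handles Problem IV of \cite{WXY}.

\medskip
{\bf Problem II.} Solve Problem I with the state \eqref{entrance} given at $r_1$, the pressure \eqref{exit} given at $r_0$, and with $\Omega^-=\{r_b<r<r_1\}$ and $\Omega^+=\{r_0<r<r_b\}$.

\medskip
We take $\ka_1,\ka_2,B_0$ from the state at $r_1$ and replace $r_1$ by $r_0$ in the definitions of $f_2$, $\la_e$ and $P$. We also extend $\Lsub$ continuously by the value $1$ at $r=r^\sharp(A)$. The other notation is unchanged.

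\begin{theorem}\label{inward}
Let $U_{10}<-c_0$ and $U_{20}\ne0$. If $r_0\le r^\sharp$, Problem II has no solution. If $r_0>r^\sharp$, then
\[
I=\{s\in(r_0,r_1): A_s\le\sigma(r_0)q(1)\}
\]
is a nonempty interval with left end point $r_0$, and the following hold.
\begin{enumerate}[(A)]
\item $P$ is continuous and decreasing on $I$. Problem II is solvable if and only if $p_{ex}\in P(I)$. The solution is unique, and $r_b=P^{-1}(p_{ex})$.
\item The state behind the shock is supersonic, sonic or subsonic according as $r_b<r_*'$, $r_b=r_*'$ or $r_b>r_*'$. In the first two cases the downstream flow is supersonic on $[r_0,r_b)$. In the third it stays subsonic up to the exit, turns supersonic through one sonic circle, or becomes sonic only at the exit, according as $f_2(\rho^\sharp)$ is negative, positive or zero.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Step 1, a shock at $s$ requires $\la^-(s)>1$, and the flow behind it is $\Lsub(r,A_s)$. By Lemma \ref{branches}, this flow reaches the exit if and only if $r_0\ge r^\sharp(A_s)$. Since $T(1)=1$ and $T$ is increasing, $A_s>A_0$, so $r_0>r^\sharp$ is necessary. If $r_0>r^\sharp$, the condition says that $s\in I$. Now $A_s$ is continuous and increasing in $s$, and $A_{r_0}=\sigma(r_0)q(1/\la^-(r_0))<\sigma(r_0)q(1)$. So $I$ has the stated form, and Step 2 gives (A). By Step 3, $D^+(r_b)$ has the sign of $r_*'-r_b$ and $D^+(r_0)$ has the sign of $f_2(\rho^\sharp)$. Since $D^+$ is decreasing in $r$, it now increases in the direction of the flow, and (B) follows.
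\end{proof}

\begin{remark}
{\it If $r_0$ is close to $r^\sharp$, then $\sigma(r_0)q(1)$ is close to $A_0$ and hence smaller than $A_{r_1}$. In that case $\sup I<r_1$, and no choice of the exit pressure brings the shock arbitrarily close to the outer circle.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} G. N. Abramovich, {\it Applied Gas Dynamics}, 3rd ed., Nauka, Moscow, 1969 (in Russian).

\bibitem{An} J. D. Anderson, {\it Modern Compressible Flow: With Historical Perspective}, 3rd ed., McGraw-Hill, 2003.

\bibitem{CF} R. Courant and K. O. Friedrichs, {\it Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{LXY} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle, {\it Arch. Ration. Mech. Anal.} 207 (2013), 533--581.

\bibitem{Ma} A. Mager, Approximate solution of isentropic swirling flow through a nozzle, {\it ARS J.} 31 (1961), 1140--1148.

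\bibitem{WX} S. Weng and Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.

\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, Steady compressible radially symmetric flows with nonzero angular velocity in an annulus, {\it J. Differential Equations} 286 (2021), 433--454. Numbering refers to arXiv:2101.00452.

\bibitem{WXY2} S. Weng, Z. Xin and H. Yuan, On some smooth symmetric transonic flows with nonzero angular velocity and vorticity, {\it Math. Models Methods Appl. Sci.} 31 (2021), 2773--2817.

\bibitem{XY} Z. Xin and H. Yin, The transonic shock in a nozzle, 2-D and 3-D complete Euler systems, {\it J. Differential Equations} 245 (2008), 1014--1085.

\bibitem{YZ} H. Yu and Z. Zhang, Subsonic time-periodic solutions to radially symmetric spiral flows in an annulus, arXiv:2607.18701.

\bibitem{Z} N. Zhang, Smooth symmetric transonic isothermal flows with nonzero angular velocity, arXiv:2310.12268.

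\end{thebibliography}

\end{document}
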